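# Almost Linear Space Oracles for Geometric Intersection Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Distance oracles of almost linear size are constructed for all intersection graphs of arcwise connected sets in the plane. For edge weights at most one and any fixed $\delta>0$, distances are reported up to an additive constant, with $O(n^{1+\delta})$ space and polylogarithmic query time. To our knowledge, no such oracle was known even for unit disk graphs.

The same construction answers reachability queries exactly in transmission graphs, the directed version of disk graphs. For a polynomially bounded ratio of radii, it lowers the space needed for polylogarithmic query time from about $n^{3/2}$ to $O(n^{1+\delta})$.

## 1 Introduction

Let $G$ be a weighted graph on $n$ vertices with shortest path distance $d_G$. A distance oracle with additive error $\beta$ is a data structure that, given two vertices $u$ and $v$, returns a value between $d_G(u,v)$ and $d_G(u,v)+\beta$. Like a spanner, it is a compact substitute for the graph, but it must also answer quickly. Planar graphs have exact oracles with $O(n^{1+\delta})$ space and polylogarithmic query time [CGL+23].

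We obtain the same space and query time for intersection graphs in the plane, at the price of an additive constant. These graphs can be dense, and their shortest paths can cross. Exchanging the ends of two crossing paths costs only a constant, but one path may take part in many crossings. Our oracle pays for a constant number of exchanges per query.

A string graph is the intersection graph of finitely many curves, or equivalently arcwise connected sets, in the plane. Disk graphs are a special case. In a transmission graph every point $p$ has a radius $r_p>0$, and there is a directed edge from $p$ to $q$ if $|pq|\le r_p$. Disk graphs and transmission graphs are standard models of wireless networks.

Fürer and Kasiviswanathan [FK06] combined spanners with geometric separators to answer $(1+\epsilon)$-approximate distance queries in unit disk graphs, with roughly $n^{3/2}$ space and $\sqrt n$ query time. Oracles of this stretch and near linear size are known for unit disk graphs [GZ05, CS19, BGW26] and, with a further additive term, for string graphs [CCTZ25]. Their error grows with the distance. Known oracles with bounded error are much larger. Aronov *et al.* [ABT24] obtain error one for unweighted geodesic disk graphs with $O(n^{7/4+\delta})$ space and $O(n^{3/4+\delta})$ query time. For unweighted unit disk graphs, Chan *et al.* [CCG+25] obtain exact answers with $n^{2-1/20+o(1)}$ space and polylogarithmic query time.

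For transmission graphs even reachability is difficult. Let $\rho$ be the ratio of the largest to the smallest radius. Kaplan *et al.* [KMRS20] gave a linear space oracle for $\rho<\sqrt3$ by a reduction to planar graphs. For arbitrary radii, de Berg [Ber23] obtained $O(n^{3/2})$ space and $O(\sqrt n)$ query time. An *et al.* [AKMR26] recently obtained $O(n^{3/2+\delta})$ space with constant query time, and showed that an equivalent planar graph need not exist for $\rho>\sqrt3$. We know of no better space exponent with polylogarithmic query time, even for $\rho=2$.

From the planar oracles [GMWW18, CGL+23] we take the plan of following a query through nested separators, locating the target by side tests against paths, and breaking these paths into chords. Those oracles rely on shortest path trees without crossings. Our side test does not. If the path to the target avoids a corridor around the test path, the test path can be rerouted inside the corridor without affecting the outcome. If it enters the corridor, an exchange is possible, and the outcome of the test is not needed.

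## 2 Preliminaries

Curves are polygonal and may cross themselves. A curve is *short* if it has $\log^{O(1)}n$ segments. The *sides* of a simple closed curve are the two open components of its complement.

For a segment $pq$ and a point $v$, let $\operatorname{par}(pq,v)=1$ if $\min(x(p),x(q))\le x(v)<\max(x(p),x(q))$ and the segment passes strictly above $v$. Otherwise let it be $0$. The *parity* $\operatorname{par}(\gamma,v)$ of a curve is the sum over its segments, modulo 2. We use three facts.

- **(P1)** If $\gamma$ is closed, then $\operatorname{par}(\gamma,\cdot)$ is constant on every connected set that avoids $\gamma$.
- **(P2)** Let $D$ be a side of $\Gamma$, and let $\gamma\subseteq\overline D$ have both ends on $\Gamma$. Close $\gamma$ by an arc $A$ of $\Gamma$ to get $\bar\gamma$. Then $\operatorname{par}(\bar\gamma,\cdot)$ extends from $D\setminus\gamma$ to a locally constant function on $\overline D\setminus\gamma$. On $\Gamma\setminus\gamma$ it takes one value on $A$ and the other value off $A$.
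- **(P3)** If $\gamma$ and a short curve $\gamma'$ have the same ends and both avoid a connected set $Z$, then $\gamma'$ and one bit determine $\operatorname{par}(\gamma,\cdot)$ on $Z$.

Fact (P1) is standard and implies (P3). For (P2), the parity is constant on the other side of $\Gamma$ and changes when $A$ is crossed.

Space is counted in words. For string graphs a word holds $O(\log n)$ bits or one distance. For transmission graphs we use the real RAM, and stored coordinates are used only in comparisons and orientation tests.

### 2.1 Networks and Our Results

Both classes of graphs will be reduced to the following object. A *network* is a directed graph whose $n$ vertices are distinct points in the plane, together with the following data.

- Every edge is drawn as a curve with $O(1)$ segments. An initial part of the curve is *owned* by the tail, and the rest by the head.
- Every vertex $s$ has an open disk $B_s$ containing $s$ and everything that $s$ owns.
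- A function $d$ assigns a value in $[0,\infty]$ to each ordered pair of vertices. It satisfies $d(s,s)=0$ and the triangle inequality, and it is finite on edges.

The function $d$ need not be a path distance of the network. For a parameter $c\ge0$, a simple directed path is *tight* if $d(x,y)+d(y,z)\le d(x,z)+c$ whenever $x,y,z$ occur on it in this order. Subpaths of tight paths are tight. We require three conditions.

- **(N1)** Every axis-parallel square of side length $\ell$ meets at most $\lambda$ disks $B_s$ of radius at least $\ell$.
- **(N2)** If $d(u,v)<\infty$, there is a tight path from $u$ to $v$.
- **(N3)** One of the following holds.
  - (a) A point common to two edges always has the same owner on both.
  - (b) The only values of $d$ are $0$ and $\infty$. If a point is owned by $a$ on the edge $e$ and by $a'$ on the edge $e'$, then $d(a,\operatorname{head}(e'))=0$ or $d(a',\operatorname{head}(e))=0$.

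The notation $\tilde O$ hides factors polynomial in $\lambda$ and $\log n$.

For $d(x,y)<\infty$, the *corridor* $N_\eta(x,y)$ is the union of the drawn edges for which both endpoints $z$ satisfy
$$d(x,z)+d(z,y)\le d(x,y)+\eta .$$

**Lemma 1.** *Let $w$ be a tight path from $x$ to $y$, and let $a,b$ occur on it in this order. Then the edges of $w$ lie in $N_c(x,y)$, and $N_\eta(a,b)\subseteq N_{\eta+2c}(x,y)$.*

**Proof.** The first claim is immediate. If $d(a,z)+d(z,b)\le d(a,b)+\eta$, then
$$d(x,z)+d(z,y)\le d(x,a)+d(a,b)+d(b,y)+\eta\le d(x,y)+2c+\eta. \qquad ❑$$

Sections 3 to 5 construct an oracle for networks. In Section 6 we derive the following results for every fixed $0<\delta\le1$.

**String Graphs:** Every string graph with arbitrary edge weights in $[0,1]$ has an oracle with additive error $O(\delta^{-2})$, space $O(n^{1+\delta})$ and query time $(\log n)^{O(1/\delta)}$. This covers hop distances. It also covers the Euclidean weighted disk graphs of [FK06], in which the largest radius is scaled to one.

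**Transmission Graphs:** Every transmission graph has an exact reachability oracle with space $O(n^{1+\delta}\log^{O(1)}(2\rho))$ and query time $(\log (n\rho))^{O(1/\delta)}$.

## 3 Separators in Networks

A vertex $s$ is a *portal* of a curve, or of a union of curves, if $B_s$ meets it. Every edge that meets a curve has a portal of that curve as an endpoint. We begin with the usual geometric separator argument [SW98, HQ17].

**Lemma 2.** *For any $m\ge\max(\lambda,11)$ vertices there is an axis-parallel square with at most $0.9m$ of them on either side, such that at most $28\sqrt{\lambda m}$ of them are portals of its boundary. The coordinates of its corners can be chosen outside any given finite set.*

**Proof.** Take a smallest closed axis-parallel square containing at least $m/10$ of the vertices, and let $\ell>0$ be its side length. Choose a concentric square with side length uniform in $(\ell,2\ell)$. It is covered by four squares of side length less than $\ell$, so it contains between $0.1m$ and $0.4m$ of the vertices.

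Consider the disks that meet the concentric square of side length $2\ell$. By (N1), at most $4\lambda$ have radius above $\ell$. If the $i$-th largest has radius $r\le\ell$, then (N1) gives $i\le9\lambda\ell^2/r^2$. This disk meets the random boundary with probability at most $4r/\ell\le12\sqrt{\lambda/i}$. The expected number of portals is therefore at most $4\lambda+24\sqrt{\lambda m}$. Forbidden coordinates occur with probability zero. ❑

**Splitting into Cells:** Put $q=24+\lceil\log n\rceil$. The first *cell* is the plane. Let $m(X)$ be the number of disks that meet a cell $X$. If $m(X)>\lambda(28q)^2$, apply Lemma 2 to the vertices of these disks. The two children of $X$ are its intersections with the sides of the square. We avoid the coordinates of all vertices and all earlier squares.

At most $m(X)/q$ of the disks meet the new boundary. Hence each child has $m$-value at most $0.95m(X)$, and the two values add up to at most $(1+1/q)m(X)$. The resulting binary tree has height $H=O(\log n)$, and at every depth the $m$-values add up to $O(n)$.

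**Constructing the Tree of Regions:** Fix an integer $1\le L\le\log n$. Keep the leaves and the cells whose depth is a multiple of $\lceil H/L\rceil$. Their connected components are the *regions*. Ordered by inclusion, they form a tree of height at most $L$.

A cell is defined by $O(\log n)$ squares in general position. It therefore has $O(\log^2n)$ components and boundary segments, and the boundary of a region $R$ consists of disjoint short simple closed curves. Each of these curves has a *near* side, containing $R$, and a *far* side. The far sides are the components of the complement of $\overline R$.

Every region has at most $t=\tilde O(n^{O(1/L)})$ children, and every leaf contains $\tilde O(1)$ vertices. Let $k(R)$ be one plus the number of portals of $\partial R$.

**Lemma 3.** $\sum_R k(R)^2=\tilde O(n)$.

**Proof.** Let $b(X)$ count the portals of $\partial X$ for a cell $X$. A disk that misses the splitting square's boundary meets at most one child. So the children satisfy $b(X_i)\le b_i+28\sqrt{\lambda m(X)}$, where $b_1+b_2\le b(X)$.

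By the triangle inequality, the Euclidean norm of the vector of all $b$-values at one depth grows by $O(\sqrt{\lambda n})$ from one depth to the next. It is thus always $O(\sqrt{\lambda n}\log n)$. There are $O(\log n)$ depths, $O(n\log n)$ cells, and $O(\log^2n)$ regions per cell. ❑

**Stages of a Query:** A *stage* $\sigma$ consists of a region $R$, a boundary curve $\Gamma_\sigma$ of $R$, a side $D_\sigma$ of this curve, and a connected *zone* $Z_\sigma\subseteq D_\sigma$. There are two kinds.

- In an *outer* stage, both $D_\sigma$ and $Z_\sigma$ are the far side.
- In an *inner* stage, $D_\sigma$ is the near side and $Z_\sigma=R$.

We write $k(\sigma)=k(R)$.

Let $u$ and $v$ lie in different leaves. Going up the tree, for each region that contains $u$ but not $v$, take the outer stage whose far side contains $v$. Then going down, for each region that contains $v$ but not $u$, take the inner stage whose far side contains $u$. This is the *sequence* of $(u,v)$. It has at most $2L$ stages, every zone contains $v$, and the last zone is the leaf containing $v$. We call $\sigma'$ a *successor* of $\sigma$ if it directly follows $\sigma$ in some sequence.

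**Lemma 4.** *If $\sigma'$ is a successor of $\sigma$, then $D_{\sigma'}\subseteq D_\sigma$. Distinct successors of a stage have disjoint zones. The sum of $(k(\sigma)+k(\sigma'))^2$ over all stages $\sigma$ and their successors $\sigma'$ is $\tilde O(tn)$.*

**Proof.** Each far side of a region lies in a unique far side of any given child. This gives the inclusion for two outer stages and, by taking complements, for two inner stages.

Now let $\sigma$ be an outer stage of $R$ and $\sigma'$ an inner stage of a sibling $R'$. The region $R'$ lies in $D_\sigma$. The near side of $\Gamma_\sigma$ is thus connected, contains $u$ and avoids $\overline{R'}$. So it lies in the far side of $\Gamma_{\sigma'}$, and taking complements gives the inclusion.

In particular, an inner successor is determined by $\sigma$ and its own region. The zones of the successors of an inner stage are therefore distinct children. Those of an outer stage are distinct siblings and distinct far sides of the parent. In both cases they are disjoint.

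Finally, every stage has $\tilde O(t)$ successors and predecessors, so the bound follows from Lemma 3. ❑

## 4 Parity Queries

**Cutting a Side:** Both of our search procedures use the following lemma.

**Lemma 5.** *Let $D$ be a side of a simple closed curve $\Gamma$, and let $\mu$ be a probability measure on $\Gamma$ without atoms. Let $C_1,\dots,C_m\subseteq\overline D$ be curves with union $U$, whose set of starting points is exactly $U\cap\Gamma$. Then there is a curve in $\overline D$ whose ends divide $\Gamma$ into two arcs of measure at most $5/6$, and which consists of*

1. *an initial part of some $C_i$,*
2. *a* bridge *of $O(1)$ segments that meets $U$ at most in its ends, and*
3. *a reversed initial part of some $C_j$.*

*The first or last part may be absent. The corresponding end of the bridge then lies in $\Gamma\setminus U$. If all given curves are rectilinear, so is the bridge.*

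**Proof.** See Appendix A. ❑

We call this curve a *cut*. Suppose that a curve in $\overline D$ joins $v\in D$ to $y\in\Gamma$ and avoids the cut. By (P2), the parity at $v$ of the cut, closed by an arc of $\Gamma$, tells which of the two arcs contains $y$. This is the *side test*.

**Records:** A *record* of a stage $\sigma$ is a tight path drawn inside $D_\sigma$. Records are referred to by pointers, and their vertices are not listed. A piece of a tight path that lies in $D_\sigma$, except possibly for its ends, consists of at most one record and $O(1)$ further segments.

Let $w$ be a tight path from $x$ to $y$. A vertex $v\in Z_\sigma$ is *$\eta$-clear* of $w$ at $\sigma$ if some curve from $v$ to $\Gamma_\sigma$ avoids $N_\eta(x,y)$. By Lemma 4, $v$ is then also $\eta$-clear of $w$ at any successor whose zone contains $v$.

The next lemma reduces a path with many excursions into $D_\sigma$ to a few records.

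**Lemma 6.** *Let $p$ be a tight path containing at most $h\ge1$ portals of $\Gamma_\sigma$. There is a structure of size $\tilde O(h)$ that refers to $\tilde O(h)$ records of $\sigma$, all subpaths of $p$, with the following property. Given $v\in Z_\sigma$, it asks for the parities at $v$ of $O(\log n)$ records, spends $\log^{O(1)}n$ further time, and returns a bit. If the supplied parities are correct and $v$ is $c$-clear of $p$ at $\sigma$, this bit is $\operatorname{par}(p,v)$.*

**Proof.** Write $D$ and $\Gamma$ for $D_\sigma$ and $\Gamma_\sigma$. Split $p$ at its points on $\Gamma$. The pieces running through $D$ with both ends on $\Gamma$ are the *chords*. At most $2h$ edges of $p$ meet $\Gamma$, so there are $\tilde O(h)$ chords.

Close each chord $\gamma$ by an arc of $\Gamma$ to get $\bar\gamma$. Let $p'$ be $p$ with every chord replaced by its arc. Then
$$\operatorname{par}(p,v)=\operatorname{par}(p',v)+\sum_\gamma\operatorname{par}(\bar\gamma,v).$$
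The curve $p'$ consists of at most two end pieces in $D$ and a curve avoiding $D$. Two records and (P3) give its parity. It remains to compute the sum, and we may assume that there is a chord.

Let $U$ be the union of the chords. By (P2), the vector of all parities $\operatorname{par}(\bar\gamma,\cdot)$ is constant on each component of $\overline D\setminus U$. Call this vector the *signature*. The ends of the chords divide $\Gamma$ into open intervals, each with one signature. If $v$ is $c$-clear, a curve $K\subseteq\overline D\setminus U$ joins $v$ to some interval $J$. We search for the signature of $J$.

Each node of a binary search tree has a nonempty set $\mathcal J$ of intervals, and the root has all of them. Spread equal mass over the intervals of $\mathcal J$, and apply Lemma 5 to *all* chords, each taken in both directions. The node stores the cut and at most three *candidates*:

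- the intervals that contain an end of the cut;
- one interval that is connected to the bridge within $\overline D\setminus U$, if there is one.

Each child receives the intervals of $\mathcal J$ that lie entirely in one of the two arcs. These sets are disjoint and have size at most $5|\mathcal J|/6$. So the tree has depth $O(\log n)$ and $\tilde O(h)$ nodes. A query descends by side tests, each using at most two records, and collects the candidates.

Suppose that $J\in\mathcal J$ at the current node. The part of the bridge outside $U$ is connected. So if $K$ meets the bridge, the last candidate exists and has the signature of $J$. Otherwise $K$ avoids the cut and the side test is correct. Then $J$ is either a candidate or belongs to the chosen child. Hence some collected candidate has the signature of $v$.

For every two candidates on a common root path that have different signatures, store a chord on which they differ. Scan the collected candidates, keeping a current one. When the next one differs from it, evaluate the stored chord at $v$ and keep the candidate that agrees. A correct signature wins every such comparison, so the final candidate is correct. We store the sum of its signature with each interval. ❑

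**Paths Between Portals:** Let $\sigma'$ be a successor of $\sigma$, and let $\Pi$ be the set of portals of $\partial Z_{\sigma'}$. It includes the portals of $\Gamma_{\sigma'}$, and $|\Pi|\le k(\sigma')$. Applying Lemma 6 to every pair of portals would take cubic space. We avoid this by hitting long paths, as in [UY91].

For each ordered pair $(a,b)$ of portals in $\Pi$ that is joined by a tight path inside $D_\sigma$, fix one such path $w_{ab}$. It has *class* $i$ if its number of vertices in $\Pi$ lies in $[2^i,2^{i+1})$. A greedy choice gives a set $X_i\subseteq\Pi$ of size $O(2^{-i}|\Pi|\log n)$ that meets all paths of class $i$.

Split each path of class $i$ into two parts at a vertex of $X_i$. Among the parts with the same $i$ and the same ordered pair of ends, keep one. At most $2|\Pi||X_i|$ parts of class $i$ are kept. For each kept part, build the structure of Lemma 6 at the stage $\sigma'$. The total size, and the total number of records of $\sigma'$ created, is
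$$\sum_i\tilde O(|\Pi||X_i|2^i)=\tilde O(k(\sigma')^2).$$

**Lemma 7.** *Any $M$ records can be stored in space $\tilde O(4^Lt(M+tn))$ with the following property. Given a stored record $w$ of $\sigma$ and the sequence of a pair $(u,v)$ that contains $\sigma$, a bit is returned in time $(\log n)^{O(L)}$. If $v$ is $12Lc$-clear of $w$ at $\sigma$, this bit is $\operatorname{par}(w,v)$.*

**Proof.** If $\sigma$ is an inner stage of a leaf, store $\operatorname{par}(w,v)$ for each of the $\tilde O(1)$ vertices $v$ in the leaf. Otherwise we store an entry for each successor $\sigma'$.

Let $a$ and $b$ be the first and last vertices of $w$ in $\Pi$. Then $w$ consists of its *middle part* from $a$ to $b$, at most two single edges, and at most two *end parts* without vertices in $\Pi$. If $w$ has no vertex in $\Pi$, it is a single end part. The entry has three components.

1. The single edges are stored explicitly.
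2. An end part avoids $\partial Z_{\sigma'}$. If it lies in $Z_{\sigma'}$, it becomes a record of $\sigma'$. Otherwise it lies on the side away from $Z_{\sigma'}$ of one boundary curve of $Z_{\sigma'}$, and we use (P3).
3. Let $z$ be the vertex at which $w_{ab}$ was split. We store pointers to the kept parts $p_1$ from $a$ to $z$ and $p_2$ from $z$ to $b$. Together with the middle part they form a closed curve $\theta$ inside $D_\sigma$. By (P1), its parity is constant on $\Gamma_\sigma$. We store this bit.

We show by induction on $j$ that $(6j+1)c$-clearance suffices when $j$ stages follow $\sigma$ in the sequence. The case $j=0$ is trivial. Let $j\ge1$, let $w$ lead from $x$ to $y$, and let $K$ be a curve from $v$ to $\Gamma_\sigma$ that avoids $N_{(6j+1)c}(x,y)$.

By two applications of Lemma 1, the $\eta$-corridors of the ends of $p_1$ and of $p_2$ lie in $N_{\eta+4c}(x,y)$. This has three consequences.

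- The curve $K$ avoids $\theta$. So the parity of the middle part at $v$ is $\operatorname{par}(p_1,v)+\operatorname{par}(p_2,v)$ plus the stored bit.
- The vertex $v$ is $c$-clear of $p_1$ and $p_2$ at $\sigma'$, as Lemma 6 requires.
- By Lemma 1 again, $v$ is $(6j-5)c$-clear at $\sigma'$ of every subpath of $p_1$, $p_2$ and $w$. So all records of $\sigma'$ that are asked for are evaluated correctly.

This completes the induction, and $6j+1\le12L$ because $j<2L$.

Whether or not $v$ is clear, an evaluation makes $O(\log n)$ recursive calls and uses $\log^{O(1)}n$ further time. This gives the time bound.

By Lemma 4, the paths between portals take space $\tilde O(tn)$ and create $\tilde O(tn)$ records. An end part of $w$ contains $x$ or $y$, and the zones of the successors are disjoint. So each record creates at most two records in item 2, *over all successors together*. There are thus $\tilde O(4^L(M+tn))$ records in total, each with $\tilde O(t)$ entries of size $\tilde O(1)$. ❑

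## 5 Oracles for Networks

Fix a stage $\sigma$ and a source vertex $u\notin D_\sigma$. The *targets* are the vertices $v\in Z_\sigma$ with $d(u,v)<\infty$. For each target fix a tight path $P_v$ from $u$ to $v$. Let $y_v$ be its last point on $\Gamma_\sigma$, let $s_v$ be the owner of that point on $P_v$, and let $C_v$ be the piece of $P_v$ from $y_v$ to $v$.

A vertex $s$ is *good* for $v$ if
$$d(u,s)+d(s,v)\le d(u,v)+(12L+4)c.$$
The vertex $s_v$ is a portal of $\Gamma_\sigma$ and is good for $v$. Put $\eta=(12L+2)c$.

**Lemma 8.** *Let $v$ and $f$ be targets such that $C_v$ meets $C_f\cup N_\eta(s_f,f)$. Then $s_f$ is good for $v$, or $s_v$ is good for $f$.*

**Proof.** A common point lies on an edge $e$ of $P_v$, where its owner $a$ is $s_v$ or a later vertex. It also lies on an edge $e'$ of $P_f$ or of the corridor, with owner $a'$. In either case both $z=a'$ and $z=\operatorname{head}(e')$ satisfy $d(s_f,z)+d(z,f)\le d(s_f,f)+\eta$.

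In case (a) of (N3) we have $a=a'$. Tightness of $P_f$ gives
$$d(u,s_f)+d(s_f,a)\le d(u,f)+c+\eta-d(a,f)\le d(u,a)+c+\eta .$$
Adding $d(a,v)$ and using tightness of $P_v$ shows that $s_f$ is good for $v$.

In case (b), if $d(a,\operatorname{head}(e'))=0$ then $d(s_v,f)=0$. If $d(a',\operatorname{head}(e))=0$ then $d(s_f,v)=0$. Since $d(u,s_v)=d(u,s_f)=0$, the claim follows. ❑

The second alternative does not give a good vertex for $v$. To limit its effect, we only test against targets $f$ that have few good portals. This is in the spirit of [CS89].

**Lemma 9.** *There is a structure of size $\tilde O(k(\sigma))$, referring to $\tilde O(k(\sigma))$ records of $\sigma$, with the following property. Given $v\in Z_\sigma$, it uses $\tilde O(1)$ time and $O(\log n)$ evaluations by Lemma 7 to list $\tilde O(1)$ portals $s$ of $\Gamma_\sigma$ with their values $d(u,s)$. If $v$ is a target, one of them is good for $v$.*

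**Proof.** A *window* is a portal $s$ together with a nonempty intersection of $B_s$ with one segment of $\Gamma_\sigma$. It has positive length because $B_s$ is open. There are $\tilde O(k(\sigma))$ windows, and by (N1) each point lies in at most $2\lambda$ of them. A window is good for $v$ if its portal is. Assign to each target $v$ a window of $s_v$ that contains $y_v$.

Each node of a binary search tree has a nonempty set $\mathcal W$ of windows and a set $V$ of targets whose windows belong to $\mathcal W$. The root has all windows and all targets. A node is built in four steps.

1. Call $v\in V$ *deep* if at least $|\mathcal W|/q$ windows of $\mathcal W$ are good for it. Greedily choose $O(q\log n)$ windows that include a good one for every deep target, and list their portals. Let $V'$ be the set of the other targets in $V$.
2. Spread equal mass over the windows of $\mathcal W$, and apply Lemma 5 to the curves $C_v$ with $v\in V'$. Store the cut. Suppose that it uses initial parts of $C_f$ and $C_g$; if one is absent, ignore it below.
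3. List $s_f$, $s_g$, and the portals of the windows that contain an end of the cut.
4. Let $\mathcal W_0$ consist of the windows of $\mathcal W$ that are good for $f$ or $g$. For $i=1,2$, the $i$-th child receives $\mathcal W_0$ and the windows of $\mathcal W$ inside the $i$-th open arc. It also receives the targets of $V'$ assigned to these windows.

Since $f$ and $g$ are not deep, $|\mathcal W_0|\le2|\mathcal W|/q$. Each child thus has at most $11|\mathcal W|/12$ windows, and the two together have at most $(1+2/q)|\mathcal W|$. The depth is $O(\log n)$, and the number of windows at any depth is within a constant factor of the number at the root. This proves the size bound.

A query descends by side tests and outputs all the lists it meets. Suppose that $v\in V$ at the current node and that no portal listed there is good for $v$. We claim that $v$ belongs to the chosen child. Since the descent ends, the lemma follows from this claim.

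By step 1 we have $v\in V'$. By step 3 the window of $v$ lies inside one open arc. If this window is in $\mathcal W_0$, then $v$ belongs to both children and the outcome of the test does not matter.

Otherwise $s_v$ is good for neither $f$ nor $g$, and neither $s_f$ nor $s_g$ is good for $v$. By Lemma 8, $C_v$ avoids $C_f$, $C_g$, $N_\eta(s_f,f)$ and $N_\eta(s_g,g)$. By Lemma 1, $v$ is then $12Lc$-clear of the records in the cut, so their parities are computed correctly. The curve $C_v$ was among those given to Lemma 5, so it also avoids the bridge. Hence the side test returns the arc that contains $y_v$, and with it the window of $v$. ❑

### 5.1 Algorithmic Version

**Stored Data:** We store the tree of regions, their boundary curves, and the leaf of every vertex. For every leaf we store all values $d(s,v)$, where $v$ lies in the leaf and $s$ lies in the leaf or is a portal of its boundary. This takes space $\tilde O(n)$.

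We build the structure of Lemma 9 in two situations:

- for each vertex as the source and each outer stage of its leaf;
- for each stage $\sigma$, each successor $\sigma'$, and each portal $s\notin D_{\sigma'}$ of $\Gamma_\sigma$, with source $s$ and stage $\sigma'$.

By Lemmas 3 and 4, their total size and number of records is $\tilde O(tn)$. By Lemma 7, the whole oracle has size $\tilde O(4^Lt^2n)$.

**Answering a Query:** If $u$ and $v$ share a leaf, we look up the answer. Otherwise we find their sequence by parity computations on the boundary curves. We maintain a list of pairs (vertex, value), starting with $(u,0)$. At each stage $\sigma$, every pair $(s,\alpha)$ is treated as follows.

- If $s\notin D_\sigma$, replace the pair by all pairs $(s',\alpha+d(s,s'))$, where $s'$ is listed for $v$ by the structure with source $s$ and stage $\sigma$.
- If $s\in D_\sigma$, keep the pair.

After stage $\sigma$, all listed vertices are portals of $\Gamma_\sigma$. Indeed, the second case cannot occur at the first stage. Later, $B_s$ contains both $s\in D_\sigma$ and a point of the previous curve, which lies outside $D_\sigma$. So all required structures exist. At the end we return the minimum of $\alpha+d(s,v)$ over the list, or $\infty$ if the list is empty.

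By the triangle inequality the answer is at least $d(u,v)$. If $d(u,v)<\infty$, Lemma 9 shows that the minimum of $\alpha+d(s,v)$ increases by at most $(12L+4)c$ per stage. The list grows by a factor $\tilde O(1)$ per stage.

**Preprocessing:** Suppose that the network, the values of $d$, and the paths in (N2) are given. The squares of Lemma 2 are found by trying all combinatorially different side lengths, and the cuts by scanning the complex in Appendix A. The successor relation is acyclic, so we process the stages in topological order. Paths $w_{ab}$ are needed only for pairs that occur as the ends of a middle part, and one such middle part can serve as $w_{ab}$. All steps then take polynomial time.

**Theorem 1.** *For every network and every integer $1\le L\le\log n$, there is an oracle of size $4^Ln^{1+O(1/L)}(\lambda\log n)^{O(1)}$ that returns, in time $(\lambda\log n)^{O(L)}$, a value between $d(u,v)$ and $d(u,v)+2L(12L+4)c$.*

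## 6 Oracles for String Graphs

We use the following theorem of Davies [Dav25]; see also the independent work [CCTZ25]. *There is an absolute constant $C$ such that every finite string graph $G$ has a planar graph $F$ on the same vertex set whose hop distances are within a factor $C$ of those of $G$, in both directions.* We use $F$ only to draw paths. All distances are measured in $G$.

Let $G$ have edge weights in $[0,1]$. We may assume that it is connected.

**Drawing the Network:** Replace each vertex of $F$ by a path of copies, one for each incident edge, in the order of a plane embedding. The result is planar, has maximum degree three, and has $O(n)$ vertices. Define $d$ on two copies as the value of $d_G$ on their originals. Every edge may be used in both directions.

By Koebe's theorem [Koe36], the copies can be represented by disks with disjoint interiors that touch exactly when the copies are adjacent. In each disk, join every point of tangency horizontally to the vertical diameter, and from there to the center. The union is a rectilinear tree in which the points of tangency are leaves.

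If there are three such points, place the vertex at their median in the tree. If there are two, place it inside the path between them, and otherwise at the center. Draw each edge along the two trees through its point of tangency. Each part is owned by the vertex of its disk, and each point of tangency is given one fixed owner. Then (N3)(a) holds.

Let $B_s$ be the open disk obtained by increasing the radius of the disk of $s$ by the smallest radius in the packing. Since the original disks have disjoint interiors, a packing argument gives (N1) with $\lambda=O(1)$.

**Lemma 10.** *This network satisfies (N2) with $c=6C^2$.*

**Proof.** Let $g_0,\dots,g_m$ be a shortest path of $G$ between the originals of the two given copies. Replace each edge $g_ig_{i+1}$ by a path of at most $C$ edges in $F$. The vertices of this path are within $C^2$ hops of $g_i$ in $G$, and thus within distance $C^2$.

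Lift the resulting walk to the copies and erase its loops. Any $x,y,z$ in this order on the remaining path are within $C^2$ of some $g_i,g_j,g_l$ with $i\le j\le l$. Therefore
$$d(x,y)+d(y,z)\le d_G(g_i,g_l)+4C^2\le d(x,z)+6C^2. \qquad ❑$$

**Size of the Coordinates:** All edges, region boundaries and bridges are rectilinear. The short curves used for (P3) only have to stay in the closure of one side of a short rectilinear curve, so they can be taken rectilinear as well. The parity of an axis-parallel segment depends only on comparisons of coordinates. We therefore replace all stored coordinates by their ranks, which have $O(\log n)$ bits.

Choosing $L$ to be a sufficiently large multiple of $1/\delta$ in Theorem 1 gives our main result.

**Theorem 2.** *For every fixed $0<\delta\le1$, every string graph with $n$ vertices and edge weights in $[0,1]$ has a distance oracle with additive error $O(\delta^{-2})$, space $O(n^{1+\delta})$ and query time $(\log n)^{O(1/\delta)}$.*

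### 6.1 Extension to Transmission Graphs

**Grouping the Points:** A point has level $i$ if its radius lies in $[2^i,2^{i+1})$. The points of level $i$ in one cell of the grid of side length $2^{i-1}$ form a *group*. Any two points of a group are joined in both directions. The groups are the vertices of the network, and each is placed at one of its members. Let $d(A,A')=0$ if the points of $A$ reach those of $A'$, and $d(A,A')=\infty$ otherwise.

**Edges of the Network:** For distinct groups $A,A'$ with an edge $(p,p')$ from $A$ to $A'$, choose one such edge. Draw a curve from the location of $A$ through $p$ and $p'$ to the location of $A'$. The first two segments are owned by $A$ and the last by $A'$; degenerate segments are omitted. For a group $A$ of level $i$, let $B_A$ be the open disk of radius $2^{i+2}$ around its location. It contains everything that $A$ owns.

**Lemma 11.** *This is a network with $c=0$ and $\lambda=O(\log(2\rho))$.*

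**Proof.** A square meets $O(1)$ disks of each level whose radius is at least its side length. There are $O(\log(2\rho))$ levels, which gives (N1). Every simple directed path is tight, which gives (N2).

For (N3)(b) we use the crossing argument of [AKMR26]. Every drawn segment is an edge of the transmission graph. Its tail belongs to its owner, and its head reaches the head of the network edge. Let two such segments $(a,b)$ and $(a',b')$ share a point $z$, where by symmetry $|zb'|\le|zb|$. Then
$$|ab'|\le|az|+|zb|=|ab|\le r_a ,$$
so $a$ reaches $b'$. ❑

**Theorem 3.** *For every fixed $0<\delta\le1$, every transmission graph on $n$ points in the plane with radius ratio $\rho$ has an exact reachability oracle with space $O(n^{1+\delta}\log^{O(1)}(2\rho))$ and query time $(\log(n\rho))^{O(1/\delta)}$. It can be constructed in polynomial time.*

**Proof.** Apply Theorem 1 to Lemma 11, with $L$ a sufficiently large multiple of $1/\delta$. ❑

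Taking $L=\lceil\sqrt{\log n/\log\log n}\,\rceil$ instead gives the following.

**Corollary 1.** *Space $n^{1+o(1)}$ and query time $n^{o(1)}$ suffice for exact reachability in transmission graphs with $\rho=n^{O(1)}$. They also suffice for distances with additive error $O(\log n/\log\log n)$ in string graphs with edge weights in $[0,1]$.*

## 7 Concluding Remarks

Some additive error is unavoidable in Theorem 2. All split graphs are string graphs, so an exact oracle needs $\Omega(n^2)$ bits. Our constant is large, because it inherits the constant $C$. We do not know whether the error can be made independent of $\delta$.

Our bounds concern space and query time, and we do not give a subquadratic construction. Theorem 3 also depends on $\log\rho$. The oracle of [AKMR26] has neither limitation and has constant query time. Obtaining these properties in almost linear space remains open.

## Appendix A: Proof of Lemma 5 from Section 4

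**Proof.** Divide $\Gamma$ into three half-open arcs of measure $1/3$, and give them three colors. The *distance* of two points of $\Gamma$ is the smaller measure of the two arcs between them. It satisfies the triangle inequality. We need a cut whose ends have distance at least $1/6$.

**The Complex:** Draw the lines supporting all segments of $U$ and $\Gamma$. Add the horizontal and vertical lines through the ends of these segments and through the three division points. Clip the arrangement to a large square, and keep the open faces of dimensions 0, 1 and 2 that lie in $\overline D$. If $D$ is unbounded, add the outside of the square, with the point at infinity, as one more face. This complex is a closed topological disk with boundary $\Gamma$, and every $C_i$ is a subcomplex.

**The Labels:** In each face $\varphi$ let $z_\varphi$ be its centroid, or any finite point if $\varphi$ is the outside face. From $z_\varphi$ follow a rectilinear curve of at most two segments towards a point of $\Gamma$, and stop at the first point of $U\cup\Gamma$. We call this possibly trivial curve the *stub* of $\varphi$.

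If the stub ends on $\Gamma$, its end is the *label* of $\varphi$. If this end is also in $U$, we select a curve $C_i$ that starts there. If the stub ends in $U\setminus\Gamma$, we select a curve $C_i$ through its end, and the label is the starting point of $C_i$. Each face gets the color of its label.

A face on $\Gamma$ is labeled by its own point $z_\varphi$, so the three colors appear in three consecutive blocks around the boundary. Apply Sperner's lemma to the barycentric subdivision. It gives mutually incident faces $\varphi_0,\varphi_1,\varphi_2$ of dimensions $0,1,2$ with three different colors.

Their labels divide $\Gamma$ into three gaps of measure at most $2/3$ each. The largest gap has measure at least $1/3$, so two of the labels have distance at least $1/3$. Hence for $j=0$ or $j=1$, the labels of $\varphi=\varphi_j$ and $\varphi'=\varphi_{j+1}$ have distance at least $1/6$.

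**The Bridge:** If $\varphi'\subseteq U$, then the curves selected for $\varphi$ and $\varphi'$ both pass through $z_\varphi$. The bridge is this single point.

Otherwise $\varphi'$ is disjoint from $U$. Join $z_\varphi$ to $z_{\varphi'}$ within $\varphi'\cup\{z_\varphi\}$ by one segment, or by $O(1)$ axis-parallel segments if $\varphi'$ is the outside face. The bridge consists of this curve and the two stubs. If $z_\varphi\in U$, its stub is trivial, so the bridge meets $U$ at most in its ends.

In both cases the initial parts of the selected curves connect the bridge to the two labels. If the given curves are rectilinear, the arrangement is a grid, and the segment between the two centroids is axis-parallel. ❑
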